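# Two Hubs Suffice: A Short Proof of Which Reversible Gadgets Make Motion Planning Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine, Hendrickson, and Lynch proved that 1-player motion planning with a reversible deterministic tunnel gadget is PSPACE-complete, even in the plane, if the gadget's tunnels interact, and is in NL otherwise. We give a simpler proof that starts from Turing machines. The robot shuttles between two hubs along parallel edges, some pairs of which exclude each other. The edges can be drawn so that they cross only when they exclude each other, so the constraints themselves handle every crossing. The proof needs no Constraint Logic, no logic gates, and no additional crossover.

## 1 Introduction

A hardness proof for a puzzle with a moving agent is usually assembled from small stateful devices called ***gadgets***. Which devices are enough? Demaine, Grosof, Lynch, and Rudoy [4] answered this for reversible deterministic tunnel gadgets with two states. Demaine, Hendrickson, and Lynch [6] removed the bound on the number of states: any interaction between two tunnels gives PSPACE-completeness, even in the plane. Their theorem has been applied to block pulling [2] and modular robots [1], and strengthened to systems of small bandwidth [10].

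The proof in [6] reduces from planar Nondeterministic Constraint Logic, whose hardness in turn needs quantifier gadgets and a crossover [8]. A later reduction for a zero-player variant [5] starts directly from quantified formulas. It too builds quantifier gadgets and crossovers, and it reuses the simulations of [6].

In this paper we replace all of this logic by a graph with three vertices. Table 1 compares the two proofs. Our subject is the central theorem of [6], the unbounded 1-player dichotomy, including its planar form. That paper's separate theorems on bounded gadgets and multiplayer games are not treated here.

| | Proof in [6] | This proof |
|---|---|---|
| Source problem | Planar Constraint Logic (cited) | Word reconfiguration (proved in Appendix A) |
| Logic | Edge, AND, and OR gadgets | One edge per tile, between two hubs |
| Planar layout | Three redesigned gadgets, an A/BA crossover, and a dual spanning tree | Edges cross only when they exclude each other |
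| Conversions between planar locks | Three | Two, with one common proof |

*Table 1. Ingredients of the two proofs.*

### 1.1 Gadget Model and Motion Planning

A gadget has finitely many ***states*** and ***locations***, and a set of ***transitions*** (s, a) → (s′, b). Such a transition lets the robot go from location a to location b when the state is s, and changes the state to s′.

A ***system*** is a collection of gadgets with initial states, together with ***connections*** between locations, which the robot may walk freely. ***1-player motion planning*** asks whether the robot can get from a given start location to a given goal location.

In the ***planar*** problem, each gadget comes with a cyclic order of its locations. Gadgets must be drawn as disjoint disks, and connections as noncrossing curves outside them. As in [6], gadgets may be rotated and reflected. We let connections branch, since a branch point can be contracted into an adjacent location.

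### 1.2 Gadget Types

In a ***tunnel gadget*** (a k-tunnel gadget, for some k), the locations are paired into ***tunnels***, and every transition goes from one end of a tunnel to the other. A gadget is:

- ***deterministic*** if at most one transition leaves each pair (s, a);
- ***reversible*** if each transition (s, a) → (s′, b) is accompanied by (s′, b) → (s, a).

Its tunnels ***interact*** if some transition across one tunnel changes whether another tunnel can be traversed in some direction.

### 1.3 The Characterization

**Theorem 1** ([6, Section 2])**.** *Fix a finite set of reversible deterministic tunnel gadgets. If one of them has interacting tunnels, then 1-player motion planning with these gadgets is PSPACE-complete. This holds even for planar systems, whatever the cyclic orders of the locations. Otherwise, the problem is in NL.*

The new steps are the two-hub reduction (Theorem 6) and the use of its own constraints as its only crossings (Theorem 8). The following ingredients are borrowed, though we prove all that we use of them.

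- Section 2.1 follows the construction in [6] of 1-toggles and locking 2-toggles from an arbitrary gadget.
- The two patches in Section 2.3 adapt simulations between planar toggles from [4, Figures 4 and 13], as does [6].
- The source problem and the outline of its hardness proof are due to Wrochna [13].
- Our constraint graph is the one in Wrochna's reduction to independent set reconfiguration. It is an incomparability graph (compare [3]), and our drawing is a case of the representation of such graphs by curves [7].

Mouawad and Siebertz [11] also simulate Wrochna's problem by round trips of an agent, in a different model with numerical budgets.

## 2 1-Player Unbounded Motion Planning

We begin with the two routine upper bounds. Section 2.1 then replaces the arbitrary gadget by a graph puzzle, Section 2.2 shows that the puzzle is hard, and Section 2.3 draws it in the plane.

**Lemma 2.** *1-player motion planning is in PSPACE.*

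*Proof.* Guess the moves one at a time, storing only the robot's location and the gadget states. Then apply Savitch's theorem, NPSPACE = PSPACE [12]. ∎

**Theorem 3.** *1-player motion planning with tunnel gadgets whose tunnels do not interact is in NL.*

*Proof.* Form a directed graph on the locations, with arcs both ways for each connection and an arc for each traversal available initially. Every tunnel keeps its initial traversals until it is first used. A simple path in the graph uses each tunnel at most once, so the robot can follow it.

Conversely, when the robot reaches a location for the first time, it arrives by a connection or by a previously unused tunnel, and hence along an arc. So the problem is reachability in this graph. ∎

### 2.1 Reducing to Mazes with Locks

A ***maze*** is a directed multigraph with a start vertex and a goal vertex, in which each edge is ***on*** or ***off***. The robot may walk an off edge forward, switching it on, or an on edge backward, switching it off.

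A maze also has ***locks***. These are conditions on two distinct edges, which hold initially and which no move may violate. There are two kinds:

- e ⊥ f: the edges e and f are not both on;
- e ⇒ f: if e is on, then f is on.

The question is whether the robot can reach the goal. Two edges with a lock form the locking 2-toggle of [6]. Note that e ⇒ f becomes e ⊥ f if we read f backward and exchange its two values. So when discussing a single lock, we may assume it has the first kind.

A ***plane maze*** is drawn without crossings, with each lock drawn as an arc that joins its two edges and meets nothing else. A lock e ⊥ f has ***type parallel*** if its arc meets one edge from the left and the other from the right. Otherwise it has ***type antiparallel***. If we pull the edges together along the arc, they run the same way in the first case and opposite ways in the second. The type of e ⇒ f is found by reading f backward.

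We will build each edge as a ***corridor***: a sequence of distinct tunnels joined end to end, with no other connections at the joints.

**Lemma 4.** *With reversible deterministic gadgets, a visit to a corridor either returns to its entrance with no state changed, or has the effect of one straight pass through the corridor.*

*Proof.* When the robot turns around, it recrosses the tunnel it has just crossed. By reversibility and determinism, this restores that gadget's state. Cancel such pairs of steps until none remain. ∎

**Theorem 5.** *For every reversible deterministic gadget G with interacting tunnels, there is a type τ such that solving plane mazes whose locks all have type τ reduces in polynomial time to planar motion planning with G.*

*Proof.* Some transition opens or closes a traversal of another tunnel. By reversibility, we may assume it opens one. So there are tunnels A and B, each with a chosen forward direction, and states 1, 2, 3 (not necessarily all distinct) such that:

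> A forward takes state 1 to state 2, B forward takes state 2 to state 3, and B forward is impossible in state 1.

The other tunnels of each copy of G are left unconnected unless stated otherwise. By Lemma 4, we need only consider straight passes through corridors.

**Edges.** First we find a corridor D with a state p in which it can be passed forward but not backward. If some tunnel of G is ever traversable in exactly one direction, use that tunnel.

Otherwise, B is closed both ways in state 1 and open both ways in state 2. In this case let D be A followed by B in a single copy of G, with p = 1. To keep D planar, join the exit of A to an end of B that is next to it in the cyclic order of the four ends.

Let q be the state of D after a forward pass from p. A ***toggle*** is a copy of D followed by a second copy facing backward. Call its state (p, q) off and its state (q, p) on. A forward pass takes off to on, and a backward pass takes on to off. The other two passes are blocked by the copy in state p.

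Replace each maze edge by a corridor containing a toggle in the matching state, and connect the corridors' ends at the maze's vertices.

**Locks.** For a lock e ⊥ f, add a copy of G. Route the corridor of e backward through A, and the corridor of f forward through B. Set the state of the copy as follows.

| Edges that are on | only e | neither | only f |
|---|---|---|---|
| State | 1 | 2 | 3 |

The copy permits every move between these three cases and keeps the table true. It also prevents switching f on while e is on, because B forward is impossible in state 1. Add a second copy with the roles of e and f exchanged.

By induction on the number of passes, a corridor can now be passed exactly when the corresponding maze move is legal.

**Drawing.** Pull the two edges of each lock side by side along its arc.

- Suppose the ends of A and B do not interleave around G. Drawn as disjoint chords, A backward and B forward are either parallel or antiparallel. Let τ be this type. Then both copies fit on the two edges, after rotation or reflection.
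- Suppose the ends interleave. Let the edges cross inside the first copy and cross back inside the second. G and its mirror image provide both senses of crossing, so either τ works. ∎

### 2.2 PSPACE-hardness

In ***word reconfiguration***, we are given disjoint finite sets V₀, …, Vₙ of ***tiles***, and a list of ***conflicts***, each between two tiles in consecutive sets. A ***row*** consists of one tile from each set, with no conflict. A move replaces one tile and must produce a row. Given an initial row and a target tile z outside it, we ask whether some reachable row contains z. Appendix A shows that this is PSPACE-hard.

Say that two distinct tiles ***clash*** if they conflict or lie in the same set.

**Theorem 6.** *Solving mazes is PSPACE-hard.*

*Proof.* The maze has two hubs S and N, and a goal vertex. Each tile is an edge from S to N, except that z goes from S to the goal. Impose u ⊥ v whenever u and v clash. The tiles of the initial row are on, the others are off, and the robot starts at N.

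Suppose the robot is at N and the on edges form a row. Its only option is to walk back along any one on edge, removing that tile from the row. At S, its only option is to switch an edge on, and the locks allow exactly the tiles that complete a row again. It then arrives at N, or at the goal if the tile is z.

So each trip either changes nothing or makes one reconfiguration move, and every such move is available. The robot can reach the goal exactly when z can be placed. ∎

### 2.3 Planarity

We use two patches, each of which replaces a locked pair e ⊥ f by two routes. ***Patch X*** has routes e₁e₂ and f₁f₂, which meet at a new vertex x. ***Patch Y*** has routes e₁e₂e₃ and f₁f₂f₃, which visit two new vertices x and y in opposite orders. Both patches have the locks

> e₁ ⊥ f₂ and f₁ ⊥ e₂,

and Y also has e₃ ⇒ e₁ and f₃ ⇒ f₁. Each eᵢ starts with the value of e, and each fᵢ with the value of f.

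```
              ^
              | f2
       .......|
       :      |      e2
  ----------->x----------->
     e1       ^      :
              |......:
           f1 |
              |
```

*Figure 1. Patch X replaces two crossing edges. Locks are dotted. One meets both its edges from the left and the other meets both from the right, so both are antiparallel.*

```
  ...........................................
  :      ............                       :
  :      :          :                       :
---->-------.   .------<------.   .------->----
    e1       \ /       f2      \ /       e3
              x                 y
    f3       / \       e2      / \       f1
----<-------'   '------>------'   '-------<----
  :                       :          :      :
  :                       :..........:      :
  :.........................................:
```

*Figure 2. Patch Y, or its mirror image, replaces two edges running side by side in opposite directions. The upper locks meet e₁ from the left, and meet f₂ and the reverse of e₃ from the right. The lower half is a half-turn of the upper half, so all four locks are parallel.*

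**Lemma 7.** *If e ⊥ f is the only lock involving e or f, then replacing this pair by either patch does not change whether the maze is solvable.*

*Proof.* Suppose all the fⱼ are off. Let the robot stand at a new vertex, with exactly the eᵢ before that vertex on. Off edges cannot be walked backward, so it could leave route e only by switching on f₂ or f₃. But f₂ is blocked because e₁ is on, and f₃ (if present) is blocked because f₁ is off. No lock hinders a step in either direction along route e. So this route behaves as the single edge e.

Suppose instead that route f is on and route e is off. Then route e cannot be entered: f₂ blocks e₁, and the last edge of the route is off.

Both statements also hold with e and f exchanged. This is exactly the behavior of e ⊥ f. ∎

**Theorem 8.** *For each type τ, solving plane mazes whose locks all have type τ is PSPACE-hard.*

*Proof.* Draw the edges of the maze in Theorem 6 as curves rising from S, grouped from left to right as V₀, …, Vₙ. On the way up, exchange neighboring curves one pair at a time, as follows.

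1. Reverse the order within each group, so that every two curves in a group cross.
2. For each conflict between u ∈ Vᵢ₋₁ and v ∈ Vᵢ in turn, move u to the right end of its group and v to the left end of its group. Let them cross and cross back.

Finally, end z at the goal and gather the other curves at N. There are polynomially many crossings, and *two edges cross if and only if they clash*. We may therefore regard the locks as sitting at the crossings, with one copy at each.

Subdivide the edges so that each crossing has its own two pieces, and attach its lock to those pieces. Each piece inherits the value of its edge. This does not change the answer: on a subdivided edge the robot can only advance or retreat, and it gets through exactly when all that edge's locks permit.

Now replace each crossing by patch X. The result is a plane maze in which all locks are antiparallel and each edge has at most one lock. If τ is parallel, go on to replace each locked pair by patch Y, after pulling its edges together along the lock. By Lemma 7, the answer is unchanged. ∎

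*Proof of Theorem 1.* Theorems 5 and 8 give PSPACE-hardness for planar systems, and hence for general ones. Lemma 2 and Theorem 3 give the upper bounds. ∎

## 3 Open Problems

The argument suggests two questions.

1. Like [6], we use mirror images of the gadget. Is there a comparably short argument when only rotations are allowed?
2. Can the two-hub construction also shorten the EXPTIME-hardness and undecidability proofs in [6] for 2-player and team games?

## Appendix A. Word Reconfiguration

The following is a variant of Wrochna's theorem [13], with a target tile in place of a target row. The first two steps of the proof are his, the first using an observation of Lewis and Papadimitriou [9]. The third modifies his encoding by overlapping pairs.

**Lemma 9.** *Word reconfiguration is PSPACE-hard.*

*Proof.* Fix a language in PSPACE and a deterministic one-tape machine deciding it. On a given input, the machine uses n cells, where n is polynomial in the input length. We may assume it moves its head at every step, and accepts by halting in a special state on the first cell, with that cell blank.

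Write a configuration as a word of length n, attaching the state to the letter under the head. Let w₀ be the initial word. Accepting words are those beginning with a certain letter ★, and w₀ is not one of them.

**Running in both directions.** Each machine step is a replacement ab → cd of two adjacent letters. Applied in either direction, a replacement takes configurations to configurations. A configuration has at most one successor, and an accepting one has none. So a configuration leads to acceptance if and only if its successor does.

Hence the machine accepts exactly when replacements, used in both directions, can turn w₀ into a word beginning with ★.

**Changing one letter at a time.** For each replacement r = (ab → cd), add new letters Pᵣ and Qᵣ, and four two-way ***rules***

> ab ↔ Pᵣb ↔ PᵣQᵣ ↔ cQᵣ ↔ cd.

Call two words ***equivalent*** if a sequence of rules connects them. The rules can perform every replacement.

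Conversely, decode a word by turning each adjacent pair PᵣQᵣ into ab, each remaining Pᵣ into a, and each remaining Qᵣ into d. None of the five displayed pairs starts with a Q or ends with a P. So, in any context, they decode to ab, ab, ab, cd, cd, and the context decodes the same way each time. A rule therefore changes the decoded word by at most one replacement.

Thus the machine accepts exactly when w₀ is equivalent to a word beginning with ★.

**Storing every letter twice.** Put a new symbol # in positions 0 and n+1. Let Vᵢ consist of all tiles (a, b, σ), where a is a letter for position i, b is a letter for position i+1, and σ is an arrow ← or →. Tiles (a, b, σ) ∈ Vᵢ₋₁ and (b′, c, σ′) ∈ Vᵢ conflict unless either

- b = b′, or
- their arrows point at each other and a single rule turns abc into ab′c.

The initial row records w₀ with all arrows ←. The target is z = (#, ★, ←) ∈ V₀.

Suppose the machine accepts. When both records of every position agree, arrows can be changed freely. To apply a rule that changes position i, point the two tiles recording i at each other, update one, and then update the other. In this way we reach a row containing z.

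For the converse, define a ***reading*** of a row to be a word obtained by choosing one of the two records of each position 1, …, n. Records cannot disagree at two adjacent positions, since the tile between them would have to point both ways. So switching the choice at one position either changes nothing or applies a rule. All readings of a row are therefore equivalent.

A move changes one tile, and a reading that avoids that tile is a reading of both the old row and the new one. Hence every reading of every reachable row is equivalent to w₀. A row containing z has a reading beginning with ★, so if such a row is reachable, the machine accepts. ∎
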